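\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dL}{\ensuremath{\mathsf{dL}}}
\newcommand{\Safe}{\operatorname{Safe}}
\newcommand{\Live}{\operatorname{Live}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\topic}[1]{\medskip\noindent\textbf{\emph{#1}}:}

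\title{Undecidability of Compact Initial Value Problems:\\ Probabilities and Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article proves that exact quantitative verification of polynomial \emph{initial value problems (IVPs)} is undecidable, even when the initial conditions, the time horizon and all trajectories lie in known compact sets. For one fixed quadratic vector field, no algorithm decides whether a trajectory started uniformly at random in a given box meets a fixed hyperplane by time $1$ with probability exactly $1/2$. Nor does any algorithm decide whether the reachable set at time $1$ has the same volume as the initial set. These results locate a boundary of axiomatizability. Strict lower bounds on the probability of open safety and liveness properties have a complete axiomatization over differential dynamic logic, while non-strict bounds have no sound, complete and effective axiomatization. Furthermore, closed safety and the Bounded Continuous Skolem Problem become undecidable once vector fields may refer to the flows of earlier compact IVPs. The proofs simulate no machine. They use the differential equations of Jacobi's theta function to write a weighted count of the solutions of a Diophantine system as an average of a polynomial flow.
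\end{abstract}

\section{Introduction}

Bounded-time analysis of differential equations is a basic task in the verification of cyber-physical systems. An instance is a \emph{compact initial value problem} (IVP), which consists of a polynomial differential equation, a compact semialgebraic set of initial conditions and a compact time horizon. Platzer and Qian \cite{PQ25} proved that differential dynamic logic (\dL) is complete for bounded open safety and open liveness properties of compact IVPs. An open property that holds on a compact set holds with a margin, and they turn any numerical approximation finer than this margin into a proof. They also raised the question of properties without a margin, and observed that completeness for closed properties would decide the Bounded Continuous Skolem Problem. Their later extensions retain a robustness hypothesis or allow a perturbation \cite{PQapprox,PQrobust}.

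Is a margin needed, or is it an artifact of the method? The usual undecidability proofs for polynomial differential equations do not answer this question. They depend on unbounded time, unbounded parameters or finite-time blow-up. A flow that exists on a compact set for a compact time is computable and real analytic, and every set definable from it has finitely many connected components \cite{vdD86}. It therefore cannot define the integers, and it offers no evident place to run an unbounded computation.

This article shows that exactness is undecidable in this setting as soon as one asks \emph{how many} initial conditions have a property. The computation takes place in the Fourier coefficients of the flow. The series $\sum_{\nu\in\Z}e^{\nu^2\tau+\nu\xi}$ displays every integer together with its square, converges rapidly, and satisfies polynomial differential equations. Averaging a product of such series over a cube removes every term except those that solve a prescribed system of Diophantine equations. The average is exactly zero if there is no solution, and positive otherwise.

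To state the results, let
\[
x'=f(x),\qquad x(0)\in B\subset\R^n
\]
be an IVP with rational polynomial $f$ and a rational box $B$, and let $\phi(x,t)$ be its flow. For a set $P$, write $\Safe(P)$ and $\Live(P)$ for the properties that the trajectory stays in $P$, respectively visits $P$, during $[0,1]$. Write $\Pr_B$ for probability when $x(0)$ is uniform in $B$. In every instance below, the flow exists on the whole time horizon and obeys a bound that is computable from the instance. Let $K\subseteq\N$ be any computably enumerable set, for instance the halting set. The main results are the following.

\begin{enumerate}
\item \textbf{Undecidability of exact probabilities} (Theorem~\ref{thm:hit}, Corollary~\ref{cor:undec}): There are a single \emph{quadratic} vector field $f$ and boxes
\[
B_m=\{-1\}\times\{m\}\times[-1,1]^{r}\times\{0\}^{d},\qquad m\in\N,
\]
with $r$ and $d$ fixed, such that
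\[
\Pr\nolimits_{B_m}\big(\Live(x_1=0)\big)=\tfrac12\ \text{ if } m\notin K,
\qquad
\Pr\nolimits_{B_m}\big(\Live(x_1=0)\big)>\tfrac12\ \text{ if } m\in K.
\]

\item \textbf{The boundary of axiomatizability} (Theorems~\ref{thm:complete} and~\ref{thm:incomplete}): Let $O$ be a bounded open semialgebraic set. With one elementary rule for adding measures, \dL\ proves every true statement
\[
\Pr\nolimits_B\big(\Safe(O)\big)>p .
\]
No sound effective proof system proves every true statement
\[
\Pr\nolimits_B\big(\Safe(O)\big)\ge p .
\]

\item \textbf{Undecidability of reachable volumes} (Theorem~\ref{thm:volume}): There are a single polynomial vector field and a computable sequence of compact convex semialgebraic sets $C_m$ with nonempty interior such that
\[
\vol\phi(C_m,1)=\vol C_m\iff m\notin K .
\]

\item \textbf{Undecidability of closed properties of iterated IVPs} (Theorem~\ref{thm:iterated}): If a vector field may use the flows of finitely many earlier compact IVPs, then safety in a fixed compact polygon and the Bounded Continuous Skolem Problem are undecidable. This holds for a fixed planar system with one integer parameter and a single initial point.
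\end{enumerate}

This article does \emph{not} settle the Bounded Continuous Skolem Problem for a single polynomial differential equation, nor completeness of \dL\ for closed properties of such equations. Each result above uses a fixed finite number of integrations over initial conditions, in the form of a probability, a volume or an iterated IVP.

\section{Related Work}

The results of this article concern an uncontrolled polynomial flow that is analytic on the compact domain in question. We know of no earlier undecidability result in this setting.

\topic{Proof theory of compact IVPs} Platzer and Tan \cite{PT20} axiomatized the semialgebraic invariants of polynomial differential equations. On that basis Platzer and Qian \cite{PQ25} obtained completeness for open properties of compact IVPs. They subsequently treated bounded first-order formulas up to perturbation \cite{PQapprox}, and robust safety with no separation between initial and unsafe states \cite{PQrobust}. Theorem~\ref{thm:complete} is a short consequence of \cite{PQ25}. The new content of this article lies on the negative side.

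\topic{The Continuous Skolem Problem} The Bounded Continuous Skolem Problem asks whether a given solution meets a given hyperplane within a given time \cite{BDJB10}. For linear equations with constant coefficients it is decidable under Schanuel's conjecture \cite{COW16}. For polynomial equations whose solution exists on the whole interval it is open, and \cite{PQ25,PQrobust} identify it as the obstacle to exact completeness. That obstacle is a reduction from an open problem. The obstacles proved here, for the probabilistic and the iterated versions, are unconditional.

\topic{Undecidability for differential equations} Richardson's method \cite{Ric68} encodes integers by the zeros of the sine function on the whole real line. Denef and Lipshitz \cite{DL89} proved several problems about power series solutions undecidable, among them whether the radius of convergence is at least $1$. Gra\c{c}a, Campagnolo and Buescu \cite{GCB08} simulate Turing machines by polynomial equations over unbounded time, and boundedness of the maximal interval of existence is undecidable \cite{GBC08}. Korda \cite{Kor26} recently proved that Lyapunov stability is undecidable. These problems involve an unbounded domain or the approach to a possible singularity. In the present article, the existence and boundedness of the flow are known in advance.

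\topic{Approximate and probabilistic reachability} Bounded reachability is decidable up to a perturbation $\delta$ \cite{GAC12}. Shmarov and Zuliani \cite{SZ14} compute guaranteed enclosures of reachability probabilities for systems with random initial parameters. Corollary~\ref{cor:undec} shows that such enclosures cannot be completed to an exact threshold test, even with no discrete transitions, and that the required precision has no computable bound.

\topic{Periods and theta functions} Volumes of compact semialgebraic sets over $\Q$ are periods. The conjecture of Kontsevich and Zagier \cite{KZ01} asserts that a few rules prove all equalities between periods, which would make equality decidable. Theorem~\ref{thm:volume} rules out any such calculus for the images of these sets under polynomial flows. Several ingredients of our proof are classical. Counting solutions by integrating exponential sums is the starting point of the circle method \cite{Vau97}. The differential equations of theta functions go back to Jacobi, Darboux and Halphen \cite{Hal81,WW27}. Undecidability comes from the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93}. What is added here is their realization in one polynomial flow with rational data, and the consequences for verification.

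\section{Preliminaries}

This section fixes notation and states the results used from the literature.

\subsection{Compact IVPs and Differential Dynamic Logic}

A \emph{compact IVP} $(f,C,[0,T])$ consists of a vector field $f\in\Q[x]^n$, a nonempty compact set $C\subset\R^n$ that is semialgebraic over $\Q$, and a rational $T>0$. It is \emph{regular} if the flow $\phi(x,t)$ of $x'=f(x)$ exists on $C\times[0,T]$. We identify semialgebraic sets with their defining formulas. Only two kinds of modal \dL\ formulas are needed:
\[
\Safe_T(P)\equiv[x'=f(x),t'=1\ \&\ t\le T]\,P,\qquad
\Live_T(P)\equiv\langle x'=f(x),t'=1\ \&\ t\le T\rangle\,P .
\]
In a state with $t=0$ whose solution exists on $[0,T]$, they say that $\phi(x,t)\in P$ for all, respectively for some, $t\in[0,T]$. The subscript is omitted when $T=1$.

\begin{theorem}[Completeness for open properties {\cite[Section~5.2]{PQ25}}]\label{thm:PQ}
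Let $(f,C,[0,T])$ be a regular compact IVP and $O$ an open semialgebraic set over $\Q$. Let $\psi$ be $\Live_T(O)$, or let $\psi$ be $\Safe_T(O)$ with $O$ bounded. If $C(x)\land t=0\to\psi$ is valid, then it is provable in \dL.
\end{theorem}

A \emph{box} $B$ is a product of compact intervals with rational endpoints, where a factor may be a single point. Its uniform probability measure is $\mu_B$. For $\psi$ one of the two formulas above, $\Pr_B(\psi)$ is the $\mu_B$-measure of the set of $x\in B$ at which $\psi$ holds when $t=0$. The symbol $\E_v$ denotes the average over a variable $v$ ranging over a cube $[-1,1]^\ell$. We write $\ii=\sqrt{-1}$, and time is always real.

The following is standard dependence on initial conditions \cite{Tes12}.

\begin{lemma}\label{lem:flow}
For a polynomial vector field on $\C^n$, the initial values whose solution exists on $[0,T]$ form an open set. On this set the flow is continuous in $(x,t)$ and holomorphic in $x$.
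\end{lemma}

\subsection{Computability and Diophantine Systems}

The Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93} states that for every computably enumerable (c.e.) set $K\subseteq\N$ there is an integer polynomial $P$ such that, for all $m\in\N$, we have $m\in K$ iff $P(m,\cdot)$ has an integer zero. We use it in a normal form without mixed terms.

\begin{definition}[Diagonal system]\label{def:diag}
A \emph{diagonal system} with $k$ equations is a map $Q:\Z^N\to\Z^k$ with components
\[
Q_i(\nu)=c_i+\sum_{j=1}^N\big(a_{ij}\nu_j^2+b_{ij}\nu_j\big),\qquad a_{ij},b_{ij},c_i\in\Z .
\]
Its \emph{weighted solution count} at $m\in\N$ is
\[
S_m=\sum_{\nu\in\Z^N:\ Q(\nu)=(m,0,\dots,0)}e^{-\pi\|\nu\|^2}.
\]
\end{definition}

The sum converges, is bounded independently of $m$, and vanishes exactly when there is no solution.

\begin{lemma}[Diagonal form]\label{lem:diag}
For every c.e.\ set $K\subseteq\N$ there is a diagonal system such that $S_m>0$ iff $m\in K$.
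\end{lemma}

\begin{proof}
Take $P$ as above and introduce an unknown for every subterm of $P$, with $\nu_1$ standing for $m$. Then $P=0$ is equivalent to a system of equations of the forms $\nu_a=\text{constant}$, $\nu_a=\nu_b+\nu_c$ and $\nu_a=\nu_b\nu_c$. Replace each product equation, using a fresh unknown $\nu_d$, by
\[
\nu_d=\nu_b+\nu_c,\qquad 2\nu_a=\nu_d^2-\nu_b^2-\nu_c^2 .
\]
Let $Q_1(\nu)=\nu_1$, and let $Q_2,\dots,Q_k$ be the differences of the two sides of these equations.
\end{proof}

\begin{example}[Perfect cuboids]\label{ex:cuboid}
A perfect cuboid has positive integer edges $\nu_1,\nu_2,\nu_3$ with
\[
\nu_1^2+\nu_2^2=\nu_4^2,\quad \nu_1^2+\nu_3^2=\nu_5^2,\quad \nu_2^2+\nu_3^2=\nu_6^2,\quad \nu_1^2+\nu_2^2+\nu_3^2=\nu_7^2 .
\]
Positivity is expressed by writing each edge as $1$ plus a sum of four squares. This gives a diagonal system with $k=7$ and $N=19$ for which $S_0>0$ iff a perfect cuboid exists.
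\end{example}

\section{Diophantine Systems as Averages of Polynomial Flows}\label{sec:encode}

This section shows that the numbers $S_m$ are, up to a positive factor, Fourier coefficients of a polynomial flow with respect to one of its initial conditions. There are two difficulties. First, an infinite sum over $\Z^N$ has to be produced by finitely many polynomial equations, which is the role of the theta function. Second, those equations need transcendental initial values, while a compact IVP has only rational data. Approximate initial values would not suffice, since the average has to vanish exactly.

\subsection{Generable Functions}

The following notion is a parametric variant of the generable functions of \cite{BGP17}.

\begin{definition}[Generable function]\label{def:gen}
Let $V=[-1,1]^\ell$. A \emph{generator} is a vector field $F\in\Q[v,y]^d$ such that, for every $v\in V$, the solution $y(v,t)$ of
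\[
y'=F(v,y),\qquad y(0)=0
\]
exists on $[0,1]$. A function $g:V\times[0,1]\to\C$ is \emph{generable} if $g(v,t)=P(v,y(v,t))$ for some generator and some $P\in\Q(\ii)[v,y]$.
\end{definition}

Together with $v'=0$, a generator is a regular compact IVP on the box $V\times\{0\}^d$. Generable functions are continuous, hence bounded, and they remain generable when unused coordinates are added to $V$. The main result of this section is the following.

\begin{theorem}[Diophantine flows]\label{thm:encode}
For every diagonal system with $k$ equations there are a real $\lambda>0$ and a generable function $G$ on $[-1,1]^{k+2}\times[0,1]$ with $|G|\le1$ such that
\[
\E_v\big[G(v,1)\,e^{-\ii\pi m v_1}\big]=\lambda S_m\qquad\text{for all }m\in\N .
\]
\end{theorem}

Its proof needs three lemmas. The first collects closure properties.

\begin{lemma}[Closure]\label{lem:closure}
\leavevmode
\begin{enumerate}
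\item The generable functions form a $\Q(\ii)$-algebra that contains $t$ and $v_1,\dots,v_\ell$ and is closed under $\partial_t$.
\item Let $z:V\times[0,1]\to\C^r$ satisfy $\partial_tz=R(z,g)$, where $R$ is a polynomial map over $\Q(\ii)$ and $g$ is a tuple of generable functions. If $z(v,0)$ is polynomial in $v$ over $\Q(\ii)$, then the components of $z$ are generable.
\item If $g$ is generable and nowhere zero, and $g(v,0)$ is constant, then $1/g$ is generable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two generators can be run side by side, the equation $y'=1$ generates $t$, and the chain rule gives $\partial_t$.

(2) Adjoin the real and imaginary parts of $z(v,t)-z(v,0)$ to a common generator of $g$. They start at $0$, satisfy polynomial equations over $\Q$, and exist on $[0,1]$ by assumption.

(3) The constant $g(v,0)$ lies in $\Q(\ii)$, and $z=1/g$ satisfies $\partial_tz=-(\partial_tg)z^2$. Apply (1) and (2).
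\end{proof}

\begin{example}[Generable constants]\label{ex:const}
The function
\[
p(t)=4\arctan t
\]
is generable because $p'=4/(1+t^2)$. It satisfies $p(0)=0$, $p(1)=\pi$ and $0<p'\le4$. By Lemma~\ref{lem:closure}(2), so is $e^{\ii p(t)L(v)}$ for every $L\in\Q[v]$. The function $J(t)=\int_0^t(1+s^4)^{-1/2}ds$ is generable because $J''=-2t^3(J')^3$ and $J'(0)=1$. Finally, $1-t+p(t)$ is positive on $[0,1]$, so its reciprocal is generable, and it takes the value $1/\pi$ at $t=1$. Hence the constants
\begin{equation}\label{eq:const}
\alpha=\frac1{4\pi},\qquad \kappa=\frac{2J(1)^2}{\pi^2}
\end{equation}
are the values at $t=1$ of real generable functions of $t$ alone.
\end{example}

\subsection{The Theta Function as a Polynomial Flow}

For $\xi\in\C$ and $\Re\tau<0$ let
\[
\Theta(\xi,\tau)=\sum_{\nu\in\Z}e^{\nu^2\tau+\nu\xi}.
\]
On $\C^7$ with coordinates $(\theta,u,w,r,e_1,e_2,e_3)$ put
\begin{align*}
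D&=(w-e_1)(w-e_2)+(w-e_1)(w-e_3)+(w-e_2)(w-e_3),\\
h_a&=2(e_ae_b+e_ae_c-e_be_c)\qquad\text{for }\{a,b,c\}=\{1,2,3\},
\end{align*}
and define two polynomial vector fields and a family of initial values by
\begin{align*}
X_\xi&=\big(u\theta,\ w,\ r,\ -2D,\ 0,\ 0,\ 0\big),\\
X_\tau&=\big((w+u^2)\theta,\ r+2uw,\ 2w^2+2ur-2D,\ (4(e_1+e_2+e_3)-6w)r-4uD,\ h_1,\ h_2,\ h_3\big),\\
Y_0(z_1,z_2)&=\big(1,\ 0,\ z_1,\ 0,\ z_1,\ z_1-z_2,\ z_1+z_2\big).
\end{align*}

\begin{lemma}[Theta equations]\label{lem:theta}
There is a holomorphic map $Y(\xi,\tau)$ into $\C^7$, defined on a neighborhood of $\{\Re\xi=0,\ \Re\tau=-\pi\}$, whose first component is $\Theta(\xi,\tau)/\Theta(0,-\pi)$ and which satisfies
\[
\partial_\xi Y=X_\xi(Y),\qquad \partial_\tau Y=X_\tau(Y),\qquad Y(0,-\pi)=Y_0(\alpha,\kappa),
\]
with $\alpha,\kappa$ as in \eqref{eq:const}.
\end{lemma}

These identities are classical. Appendix~\ref{app:theta} derives them in the normalization used here.

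\subsection{Removing Transcendental Initial Values}

Example~\ref{ex:const} makes $\alpha$ and $\kappa$ available at time $1$, but Lemma~\ref{lem:theta} needs them at time $0$. A polynomial system cannot finish one phase and only then start another. The next lemma runs the two phases in parallel. The second phase starts from a random point on a curve around the constants, and Cauchy's formula corrects for this on average.

\begin{lemma}[Substitution of constants]\label{lem:cauchy}
Let $z^*\in\R^2$ be the value at $t=1$ of a pair $\zeta(t)$ of real generable functions. Let $g$ be a tuple of generable functions on $V\times[0,1]$, and let $R$, $W_0$ and the scalar $P$ be polynomial maps over $\Q(\ii)$. For $z\in\C^2$ let $W(v,z,t)$ solve
\[
W'=R(W,g(v,t)),\qquad W(0)=W_0(z),
\]
and assume that $W(v,z^*,\cdot)$ exists on $[0,1]$ for all $v\in V$. Then there is a generable function $\tilde g(v,s,t)$ on $V\times[-1,1]^2\times[0,1]$ with
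\[
\E_s\big[\tilde g(v,s,1)\big]=\pi^2\,P\big(W(v,z^*,1)\big)\qquad\text{for all }v\in V .
\]
\end{lemma}

\begin{proof}
Adjoining $v'=0$ and a generator of $g$ makes the system autonomous and polynomial. By Lemma~\ref{lem:flow} and compactness of $V$, there is a rational $\rho>0$ such that $W(v,z,t)$ exists on $[0,1]$, and is holomorphic in $z$, for all $v\in V$ and all $z$ in the open polydisc $U$ of radius $3\rho$ around $z^*$. Choose $z^\circ\in\Q^2$ such that $d_l=(z^*_l-z^\circ_l)/\rho$ satisfies $|d_l|<1/4$ for $l=1,2$.

Consider the closed polynomial curve
\[
\gamma(\sigma)=2\sigma^2-1+2\ii\sigma(\sigma^2-1),\qquad \sigma\in[-1,1].
\]
It runs from $1$ to $-1$ in the upper half-plane and returns in the lower one. Its real and imaginary parts have absolute value at most $1$, so $|\gamma|<2$. Moreover $|\gamma|>1/4$: if $|2\sigma^2-1|<1/2$, then $1/4<\sigma^2<3/4$ and thus $|\Im\gamma|>1/4$. Therefore $\gamma$ winds once around each $d_l$, and the point
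\[
z(s)=\big(z^\circ_1+\rho\gamma(s_1),\ z^\circ_2+\rho\gamma(s_2)\big)
\]
lies in $U$. By Lemma~\ref{lem:closure}(2), the components of $W(v,z(s),t)$ are generable.

For an integer $M\ge1$ put $\delta_l(t)=t^M(\zeta_l(t)-z^\circ_l)/\rho$. Then $\delta_l(0)=0$ and $\delta_l(1)=d_l$. By continuity, $|\zeta_l(t)-z_l^\circ|/\rho<1/4$ on some interval $[t_0,1]$ with $t_0<1$. So for $M$ large enough, $|\delta_l|<1/4$ on all of $[0,1]$. The generable function $\gamma(ts_l)-\delta_l(t)$ then never vanishes, and it equals $-1$ at $t=0$. By Lemma~\ref{lem:closure}(3),
\[
\tilde g(v,s,t)=-P\big(W(v,z(s),t)\big)\prod_{l=1}^2\frac{\gamma'(s_l)}{\gamma(ts_l)-\delta_l(t)}
\]
is generable. At $t=1$, Cauchy's integral formula in each of the two variables gives
\[
\int_{[-1,1]^2}\tilde g(v,s,1)\,ds=-(2\pi\ii)^2\,P\big(W(v,z^*,1)\big).
\]
Dividing by the area $4$ of the square proves the claim.
\end{proof}

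\begin{proof}[Proof of Theorem~\ref{thm:encode}]
For $v\in[-1,1]^k$ define the linear forms
\[
a_j(v)=\sum_i a_{ij}v_i,\qquad b_j(v)=\sum_i b_{ij}v_i,\qquad c(v)=\sum_i c_iv_i ,
\]
so that $v\cdot Q(\nu)=c(v)+\sum_j\big(a_j(v)\nu_j^2+b_j(v)\nu_j\big)$. Consider the system for $W=(W_1,\dots,W_N)\in(\C^7)^N$ given by
\[
W_j'=\ii\,p'(t)\big(b_j(v)X_\xi(W_j)+a_j(v)X_\tau(W_j)\big),\qquad W_j(0)=Y_0(z).
\]
By Lemma~\ref{lem:theta} and the chain rule, its solution for $z=z^*=(\alpha,\kappa)$ is
\[
W_j(t)=Y\big(\ii p(t)b_j(v),\ -\pi+\ii p(t)a_j(v)\big).
\]
This solution exists on $[0,1]$, because the argument stays in $\{\Re\xi=0,\ \Re\tau=-\pi\}$. Let $P(W)$ be the product of the first components of $W_1,\dots,W_N$, and put $\theta_0=\Theta(0,-\pi)>0$. Since $p(1)=\pi$, multiplying out the $N$ absolutely convergent series gives
\begin{equation}\label{eq:product}
e^{\ii\pi c(v)}\,P\big(W(v,z^*,1)\big)=\theta_0^{-N}\sum_{\nu\in\Z^N}e^{-\pi\|\nu\|^2}\,e^{\ii\pi\,v\cdot Q(\nu)} .
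\end{equation}

By Example~\ref{ex:const}, Lemma~\ref{lem:cauchy} applies and yields $\tilde g$. Set
\[
G(v,s,t)=\varepsilon\,e^{\ii p(t)c(v)}\,\tilde g(v,s,t),
\]
with a rational $\varepsilon>0$ small enough that $|G|\le1$. The series \eqref{eq:product} converges uniformly in $v$, so it may be averaged term by term:
\[
\E_{v,s}\big[G(v,s,1)e^{-\ii\pi mv_1}\big]
=\varepsilon\pi^2\theta_0^{-N}\sum_{\nu\in\Z^N}e^{-\pi\|\nu\|^2}\,\E_v\big[e^{\ii\pi\,v\cdot(Q(\nu)-(m,0,\dots,0))}\big].
\]
For $q\in\Z^k$, the average $\E_v[e^{\ii\pi v\cdot q}]$ is $1$ if $q=0$ and is $0$ otherwise. The right-hand side is therefore $\lambda S_m$ with $\lambda=\varepsilon\pi^2\theta_0^{-N}$. Renaming $(v,s)$ as $v$ completes the proof.
\end{proof}

\begin{remark}
The choices of $\rho$, $z^\circ$, $M$ and $\varepsilon$ depend on the diagonal system but not on $m$. The reductions below fix one system, so only the existence of these finitely many rational numbers is needed.
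\end{remark}

\section{Undecidability and the Boundary of Completeness}\label{sec:undec}

This section turns Theorem~\ref{thm:encode} into statements about probabilities, volumes and closed properties. Fix a diagonal system with $k$ equations, let $G$ and $\lambda$ be as in Theorem~\ref{thm:encode}, and put $\ell=k+2$ and $V=[-1,1]^\ell$. For $m\in\R$ define
\[
H(v,m,t)=\Re\big(G(v,t)\,e^{-\ii mv_1p(t)}\big).
\]
The next lemma places all values of $m$ in one polynomial system.

\begin{lemma}\label{lem:system}
There are $L_0\in\N$ and $F\in\Q[v,m,y]^{d_0}$ with the following properties.
\begin{enumerate}
\item $|H|\le1$ and $|\partial_tH|\le L_0+4|m|$. For $m\in\N$ we have $\E_v[H(v,m,1)]=\lambda S_m$.
\item For all $v\in V$ and $m\in\R$, the solution of $y'=F(v,m,y)$, $y(0)=0$ exists on $[0,1]$ and is bounded by a constant independent of $v$ and $m$.
\item Along this solution, $t$ and $H$ are given by polynomials in $\Q[v,y]$, and $y_1=tH/2$.
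\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_0$ bound the generable function $\partial_tG$. Then (1) follows from $|G|\le1$, $|p'|\le4$ and Theorem~\ref{thm:encode}. Take a common generator of $G$, $p'$ and $t$. Adjoin the real and imaginary parts of $Z-1$, where $Z=e^{-\ii mv_1p(t)}$ satisfies $Z'=-\ii mv_1p'Z$ and $|Z|=1$. Then adjoin $tH/2$ as the coordinate $y_1$, with the equation given by the chain rule.
\end{proof}

\subsection{Exact Hitting Probabilities}

\begin{theorem}[Hitting probabilities]\label{thm:hit}
There are $d,\beta\in\N$ and a rational vector field $f$ of degree at most two with the following properties for every $m\in\N$. The flow of $f$ exists on $B_m\times[0,1]$, where
\[
B_m=\{-1\}\times\{m\}\times[-1,1]^{k+3}\times\{0\}^d,
\]
it satisfies $\|\phi\|<(m+2)^\beta$ there, and
\[
\Pr\nolimits_{B_m}\big(\Live(x_1=0)\big)=\frac12+\frac\lambda2S_m .
\]
\end{theorem}

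\begin{proof}
We first construct a polynomial system and then reduce its degree.

Add a constant coordinate $\omega$ that is uniform in $[-1,1]$. Put $L=L_0+4m$, abbreviate $H(t)=H(v,m,t)$, and define
\[
\chi(t)=t\big(H(t)+\omega\big)-(1-t)(1+Lt).
\]
Then $\chi(0)=-1$ and $\chi(1)=H(1)+\omega$. Lemma~\ref{lem:system}(1) gives $H(t)\le H(1)+L(1-t)$, and hence
\[
\chi(t)\le t\chi(1)-(1-t)\qquad\text{for }t\in[0,1].
\]
If $\chi(1)<0$, then $\chi$ is therefore negative on all of $[0,1]$. If $\chi(1)\ge0$, then $\chi$ has a zero by continuity. So $\chi$ has a zero in $[0,1]$ iff $\omega\ge-H(1)$. Since $|H(1)|\le1$, this event has probability $(1+H(1))/2$ for fixed $v$. Averaging over $v$ gives $\frac12+\frac\lambda2S_m$.

By Lemma~\ref{lem:system}(3), $\chi$ is a rational polynomial in $y$ and $a=(m,v,\omega)$. Adjoining $\chi+1$ as a coordinate yields a polynomial system $\tilde y'=\tilde F(a,\tilde y)$, $\tilde y(0)=0$, whose solutions are bounded by a polynomial in $m$.

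It remains to reduce the degree while keeping the initial set a box. Let $D_1\ge1$ bound the degree of $\tilde F$, and change time by $t=s^{D_1+1}$. This is a bijection of $[0,1]$, so the hitting event is unchanged. The function $\hat y(s)=\tilde y(s^{D_1+1})$ satisfies
\[
\hat y'=(D_1+1)\,s^{D_1}\tilde F(a,\hat y)=\hat F(s,sa,\hat y)
\]
for a polynomial map $\hat F$, because each monomial of $\tilde F$ has degree at most $D_1$ in $a$. Thus $z=(s,sa,\hat y)$ starts at $0$ and satisfies $z'=(1,a,\hat F(z))$.

Let $D_2\ge1$ bound the degree of $\hat F$. Take as coordinates the constants $a$ and all nonconstant monomials in $z$ of degree at most $D_2$. These monomials start at $0$, and each component of $z'$ is an affine function of the new coordinates. By the product rule, the derivative of every monomial is then a polynomial of degree at most two in the new coordinates. Finally, subtract $1$ from the coordinate that holds $\chi+1$ and call the result $x_1$. The initial set is $B_m$, and all coordinates are bounded by a polynomial in $m$.
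\end{proof}

\begin{corollary}[Undecidability of exact probabilities]\label{cor:undec}
There is a single quadratic vector field for which the set
\[
\big\{m\in\N:\ \Pr\nolimits_{B_m}\big(\Live(x_1=0)\big)=\tfrac12\big\}
\]
is $\Pi^0_1$-complete, and in particular undecidable. For all other $m$ the probability exceeds $\frac12$, but the excess has no computable positive rational lower bound in terms of $m$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:diag} to the halting set $K$, and then apply Theorem~\ref{thm:hit}. The displayed set is $\N\setminus K$. Suppose that $\epsilon:\N\to\Q_{>0}$ is computable and that $\lambda S_m/2\ge\epsilon(m)$ for all $m\in K$. Using a fixed rational upper bound for $\lambda$, compute $R$ with
\[
\frac\lambda2\sum_{\|\nu\|>R}e^{-\pi\|\nu\|^2}<\epsilon(m).
\]
Then $m\in K$ iff $Q(\nu)=(m,0,\dots,0)$ has a solution with $\|\nu\|\le R$. This would decide $K$.
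\end{proof}

\begin{example}[Perfect cuboids, continued]
For the system of Example~\ref{ex:cuboid}, Theorem~\ref{thm:hit} gives a quadratic IVP with ten random initial coordinates. It meets the hyperplane $x_1=0$ by time $1$ with probability $\frac12$ iff there is no perfect cuboid.
\end{example}

\subsection{Strict and Non-Strict Thresholds}

To prove lower bounds on probabilities, extend \dL\ by the rule
\[
\frac{\vdash A_1(x)\land t=0\to\psi\qquad\cdots\qquad\vdash A_r(x)\land t=0\to\psi}{\vdash\Pr_B(\psi)>p}\quad(\mathrm{Pr})
\]
where $A_1,\dots,A_r\subseteq B$ are boxes with $\mu_B(A_i\cap A_j)=0$ for $i\ne j$ and $\sum_j\mu_B(A_j)>p$. The side condition is decidable, and the rule is sound by additivity of $\mu_B$.

\begin{theorem}[Completeness for strict thresholds]\label{thm:complete}
Let $(f,B,[0,T])$ be a regular compact IVP on a box, let $\psi$ be as in Theorem~\ref{thm:PQ}, and let $p\in\Q$. Then $\Pr_B(\psi)>p$ is true iff it is provable in \dL\ with rule $(\mathrm{Pr})$.
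\end{theorem}

\begin{proof}
One direction is soundness. For the other, let $U\subseteq B$ be the set where $\psi$ holds at $t=0$. It is relatively open, since $O$ is open, the flow is continuous and $[0,T]$ is compact. Repeatedly bisect the nondegenerate sides of $B$, and let $U_j$ be the union of the closed cells of level $j$ that lie in $U$. The sets $U_j$ increase to $U$. So if $\mu_B(U)>p$, then $\mu_B(U_j)>p$ for some $j$. The cells of this $U_j$ satisfy the side condition of $(\mathrm{Pr})$. The corresponding premises are valid, and hence provable by Theorem~\ref{thm:PQ}.
\end{proof}

No choice of axioms extends this theorem to non-strict thresholds. Take $f$, $B_m$ and $\beta$ for the halting set, as in Corollary~\ref{cor:undec}, and define the bounded open sets
\[
O_m\equiv\ x_1<0\ \land\ \|x\|^2<(m+2)^{2\beta}.
\]

\begin{theorem}[Incompleteness for non-strict thresholds]\label{thm:incomplete}
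Let $\mathcal T$ be any sound proof system whose theorems are computably enumerable. Then for infinitely many $m$ the statement
\[
\Pr\nolimits_{B_m}\big(\Safe(O_m)\big)\ge\tfrac12
\]
is true but not provable in $\mathcal T$. For each such $m$ and each rational $p<\frac12$, the statement $\Pr_{B_m}(\Safe(O_m))>p$ is provable in \dL\ with rule $(\mathrm{Pr})$.
\end{theorem}

\begin{proof}
Trajectories from $B_m$ start at $x_1=-1$ and obey the norm bound. So they stay in $O_m$ iff they avoid $x_1=0$, and
\[
\Pr\nolimits_{B_m}\big(\Safe(O_m)\big)=\frac12-\frac\lambda2S_m .
\]
The displayed statement is thus true iff $m\notin K$. If $\mathcal T$ proved all but finitely many of the true instances, then $\N\setminus K$ would be c.e., which it is not. The last claim is Theorem~\ref{thm:complete}.
\end{proof}

\subsection{Volumes of Reachable Sets}

The next result involves no probability distribution and no specially initialized coordinates. The initial set has full dimension.

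\begin{theorem}[Reachable volumes]\label{thm:volume}
There are a rational polynomial vector field and a computable sequence of compact convex semialgebraic sets $C_m$ with nonempty interior such that the flow exists on $C_m\times[0,1]$, obeys a bound computable from $m$, and satisfies
\[
\vol\phi(C_m,1)=\Big(1+\frac\lambda4S_m\Big)\vol C_m .
\]
Consequently, for a suitable fixed vector field, deciding whether $\vol\phi(C_m,1)=\vol C_m$ is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
We first thicken the initial set by using the mean value property of holomorphic functions. We then add two coordinates that control the Jacobian determinant.

In the system of Lemma~\ref{lem:system}, treat the parameter as a coordinate $y_0$ with $y_0'=0$, and let $z=(y_0,y)$ range over $\C^{d_0+1}$. The variable $v\in V$ stays real and constant. Let $z_m(v,t)$ be the real solution starting at $(m,0)$. By Lemma~\ref{lem:system}(2), its maximum norm is at most $m+c$ for a constant $c$. Hence there is $\beta_1\in\N$ such that $\Lambda_m=(m+2)^{\beta_1}$ is a Lipschitz constant in $z$, for the maximum norm, on the polydisc of radius $m+c+1$ around $0$, uniformly in $v$.

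Put $\rho_m=4^{-\Lambda_m}/8$, and let $\mathcal D_m$ be the closed polydisc of radius $\rho_m$ around $(m,0)$. By Gr\"onwall's inequality, every solution starting in $\mathcal D_m$ exists on $[0,1]$ and stays within $\rho_me^{\Lambda_m}\le1/8$ of $z_m$. On $z_m$ we have $y_1=tH/2$, so
\[
\Delta(t)=\Re\big(y_1(t)-y_1(0)\big)\qquad\text{satisfies}\qquad|\Delta(t)|\le\tfrac12+\tfrac18+\tfrac18=\tfrac34 .
\]
By Lemma~\ref{lem:flow}, $y_1(1)-y_1(0)$ is holomorphic in $z(0)$. Its average over $\mathcal D_m$ is therefore its value at the center, namely $H(v,m,1)/2$. Thus the average of $\Delta(1)$ over $V\times\mathcal D_m$ is $\lambda S_m/2$.

Write the system for $(v,z)$ in real coordinates, as a rational polynomial vector field $F_\R$. The derivative $\Delta'$ is given by the polynomial $h=\Re F_1$ in these coordinates. Adjoin
\[
u'=-hu^2,\qquad w'=\big(3hu-\dv F_\R\big)w,
\]
and let $C_m=V\times\mathcal D_m\times[0,1]^2$. With $u_0=u(0)\in[0,1]$, we have
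\[
u(t)=\frac{u_0}{1+u_0\Delta(t)},
\]
and the denominator is at least $1/4$. The equation for $w$ is linear with a computably bounded coefficient. So the flow exists on $C_m\times[0,1]$ and obeys a computable bound.

The divergence of the extended vector field is
\[
\dv F_\R-2hu+\big(3hu-\dv F_\R\big)=hu=\frac{d}{dt}\log\big(1+u_0\Delta(t)\big).
\]
By Liouville's formula, the Jacobian determinant of the time-one map is $1+u_0\Delta(1)$. This map is injective, so $\vol\phi(C_m,1)$ is the integral of $1+u_0\Delta(1)$ over $C_m$. The average of $u_0$ is $1/2$, and $\Delta(1)$ does not depend on $u_0$. This proves the formula. The last claim follows from Lemma~\ref{lem:diag}, applied to the halting set.
\end{proof}

\subsection{Closed Properties of Iterated IVPs}

An integration over one initial condition is itself a compact IVP, whose right-hand side is an earlier flow. Averages can therefore be traded for nested definitions.

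\begin{definition}[Iterated IVP]
An IVP with polynomial right-hand sides over $\Q$ has \emph{depth} $1$. An IVP has depth at most $j+1$ if its right-hand sides are rational polynomials in the state variables and in coordinates of time-$T$ maps of IVPs of depth at most $j$. These maps are evaluated at state variables and rational constants, on domains where they exist.
\end{definition}

\begin{theorem}[Closed safety and the Skolem problem]\label{thm:iterated}
There is a fixed real analytic function $h:[-1,1]\times\R\to[-1,1]$, defined by iterated IVPs of finite depth, with the following property. For $m\in\N$ consider the planar IVP
\[
s'=1,\qquad y'=h(s,m),\qquad (s,y)(0)=(-1,0)
\]
on the time horizon $[0,2]$. Each of the following statements defines a $\Pi^0_1$-complete set of parameters $m$.
\begin{enumerate}
\item The solution stays in the compact polygon $|s|\le1\land|y|\le2\land s+y\le1$.
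\item The solution meets the line $s-y=1$.
\end{enumerate}
In particular, no sound effective proof system proves all true instances of either statement.
\end{theorem}

\begin{proof}
Use the diagonal system of the halting set. By Lemma~\ref{lem:system}, $h_0(v,m)=H(v,m,1)=2y_1(1)$ is defined by an IVP of depth $1$. For $1\le j<\ell$ put
\[
h_j(v_1,\dots,v_{\ell-j},m)=\frac12\int_{-1}^1h_{j-1}(v_1,\dots,v_{\ell-j},\sigma,m)\,d\sigma .
\]
This is the value of $y$ at time $2$ for the IVP $\sigma'=1$, $y'=h_{j-1}/2$ started at $(\sigma,y)=(-1,0)$, with all other variables constant. Let $h=h_{\ell-1}$. It is analytic by Lemma~\ref{lem:flow}, and $|h|\le1$.

For the planar IVP we obtain $y(2)=\int_{-1}^1h(s,m)\,ds=2\lambda S_m$, while $|s|\le1$ and $|y|\le2$ throughout. Since $|h|\le1$, both $s+y$ and $s-y$ are nondecreasing. They start at $-1$ and end at $1+2\lambda S_m$ and $1-2\lambda S_m$, respectively. So each of (1) and (2) holds iff $S_m=0$.
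\end{proof}

The unbounded parameter $m$ can be removed as well, by moving it from the IVP into the question asked about it.

\begin{corollary}[A single compact family]\label{cor:single}
For every c.e.\ set $K$ there is a generable function $g(v,b,t)$ on $V\times[-1,1]\times[0,1]$ such that $M(b)=\E_v[\Re g(v,b,1)]$ extends analytically to $|b|<2$ and
\[
M^{(m)}(0)\ne0\iff m\in K .
\]
If $K$ is undecidable, the real field expanded by $M|_{[-1,1]}$ is o-minimal and has an undecidable first-order theory.
\end{corollary}

\begin{proof}
Use the diagonal system of $K$. By Lemma~\ref{lem:closure}(3), the function
\[
g(v,b,t)=\frac{G(v,t)}{1-\frac12tb\,e^{-\ii v_1p(t)}}
\]
is generable. Expanding the geometric series at $t=1$ and applying Theorem~\ref{thm:encode} gives $M(b)=\lambda\sum_{m\ge0}S_m(b/2)^m$. The numbers $S_m$ are bounded, so this series converges for $|b|<2$. A first-order sentence expressing $M^{(m)}(0)=0$ can be computed from $m$. The structure is o-minimal because $M|_{[-1,1]}$ is a restricted analytic function \cite{vdD86}.
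\end{proof}

\section{Conclusion}

Compactness makes the flow of a polynomial differential equation computable and makes its open properties provable. This article shows that it does not make exact quantitative properties decidable. One quadratic vector field encodes the halting problem in whether a hitting probability equals $\frac12$, and one polynomial vector field encodes it in whether a reachable set keeps its volume. For probabilities of bounded open safety, strict lower bounds are completely axiomatizable and non-strict lower bounds are not. A margin is therefore necessary for completeness in quantitative verification. It is also necessary for qualitative verification once flows may be reused in later differential equations.

The Bounded Continuous Skolem Problem at depth $1$ remains open. Our construction spends one integration on each Diophantine equation. If time is the only variable of integration, it can test just one quadratic equation, and solvability of one such equation is decidable \cite{Sie72}. Theorem~\ref{thm:iterated} shows that there is a least depth at which the problem is undecidable. Determining that depth is a natural next question.

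\appendix

\section{Derivation of the Theta Equations}\label{app:theta}

This appendix proves Lemma~\ref{lem:theta}. It uses Jacobi's triple product and inversion formulas and the basic properties of the Weierstrass function $\wp$ \cite[Chapters~20 and~21]{WW27}.

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
The defining series shows that $\Theta$ is even and $2\pi\ii$-periodic in $\xi$, and that
\[
\Theta(\xi+2\tau,\tau)=e^{-\tau-\xi}\,\Theta(\xi,\tau),\qquad \partial_\tau\Theta=\partial_\xi^2\Theta .
\]
By the triple product formula, the zeros of $\Theta(\cdot,\tau)$ are simple and form the set $\xi_0+\Gamma$, where $\xi_0=\tau+\pi\ii$ and $\Gamma=2\tau\Z+2\pi\ii\Z$. Their real parts are odd multiples of $\Re\tau$, so there are none with $\Re\xi=0$. Where $\Theta\ne0$, define
\[
\theta=\frac{\Theta}{\Theta(0,-\pi)},\qquad u=\frac{\partial_\xi\Theta}{\Theta},\qquad w=\partial_\xi u,\qquad r=\partial_\xi w,
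\]
and let
\[
e_1(\tau)=w(0,\tau),\qquad e_2(\tau)=w(\pi\ii,\tau),\qquad e_3(\tau)=w(\tau,\tau).
\]
Put $Y=(\theta,u,w,r,e_1,e_2,e_3)$.

\medskip\noindent\emph{Derivatives in $\xi$.} The function $w$ is $\Gamma$-periodic in $\xi$. Its poles are the points of $\xi_0+\Gamma$, with principal part $-(\xi-\xi_0)^{-2}$ at $\xi_0$. Hence
\begin{equation}\label{eq:wp}
w=c(\tau)-\wp(\xi-\xi_0;\Gamma)
\end{equation}
for some $c(\tau)$. The points $0$, $\pi\ii$ and $\tau$ differ from $\xi_0$ by the three nonzero half-periods. So $r$ vanishes at these points, and the differential equation of $\wp$ reads
\[
r^2=-4(w-e_1)(w-e_2)(w-e_3).
\]
Differentiating and cancelling $r$, which is not identically zero, gives $\partial_\xi r=-2D$. The other components of $\partial_\xi Y=X_\xi(Y)$ hold by definition.

\medskip\noindent\emph{Derivatives in $\tau$.} The heat equation gives $\partial_\tau\theta/\theta=w+u^2$. Differentiate this three times in $\xi$, using $\partial D/\partial w=6w-2(e_1+e_2+e_3)$:
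\begin{align*}
\partial_\tau u&=r+2uw,\\
\partial_\tau w&=-2D+2w^2+2ur,\\
\partial_\tau r&=-2\big(6w-2(e_1+e_2+e_3)\big)r+6wr-4uD=\big(4(e_1+e_2+e_3)-6w\big)r-4uD .
\end{align*}
At the point $\xi$ that defines $e_a$ we have $r=0$ and $D=(e_a-e_b)(e_a-e_c)$. The dependence of this point on $\tau$ contributes only a multiple of $r$, so
\[
\frac{de_a}{d\tau}=2e_a^2-2(e_a-e_b)(e_a-e_c)=h_a .
\]
This proves $\partial_\tau Y=X_\tau(Y)$.

\medskip\noindent\emph{Initial values.} At $\xi=0$, evenness gives $u=r=0$, and $w=e_1=\partial_\tau\log\Theta(0,\tau)$. Jacobi's inversion formula states that $\Theta(0,-\pi/s)=\sqrt s\,\Theta(0,-\pi s)$ for $s>0$. Its logarithmic derivative at $s=1$ is $\pi e_1=\frac12-\pi e_1$. Thus $e_1(-\pi)=1/(4\pi)=\alpha$.

For $\tau=-\pi$ the lattice $\Gamma=2\pi(\Z+\ii\Z)$ is square, so $\wp(\ii z)=-\wp(z)$. It follows that $\wp(\pi+\pi\ii)=0$ and $\wp(\pi\ii)=-\wp(\pi)$. Writing $\kappa'=\wp(\pi)$, equation \eqref{eq:wp} yields
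\[
e_2=\alpha-\kappa',\qquad e_3=\alpha+\kappa',\qquad (\wp')^2=4\wp\,(\wp^2-\kappa'^2).
\]
On $(0,\pi]$ the function $\wp$ is real and decreases from $+\infty$ to $\kappa'$. So $\kappa'$ is the largest of the three distinct roots of this cubic, which makes it positive, and
\[
\pi=\int_{\kappa'}^\infty\frac{ds}{\sqrt{4s(s^2-\kappa'^2)}}
=\frac1{\sqrt{\kappa'}}\int_0^1\frac{dx}{\sqrt{1-x^4}}
=\frac{\sqrt2}{\sqrt{\kappa'}}\int_0^1\frac{dt}{\sqrt{1+t^4}},
\]
by the substitutions $s=\kappa'/x^2$ and $x^2=2t^2/(1+t^4)$. Hence $\kappa'=2J(1)^2/\pi^2=\kappa$, and $Y(0,-\pi)=Y_0(\alpha,\kappa)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDJB10} P.~C. Bell, J.-C. Delvenne, R.~M. Jungers and V.~D. Blondel. The continuous Skolem--Pisot problem. \emph{Theoret. Comput. Sci.} 411 (2010), 3625--3634.

\bibitem{BGP17} O.~Bournez, D.~Gra\c{c}a and A.~Pouly. On the functions generated by the general purpose analog computer. \emph{Inform. and Comput.} 257 (2017), 34--57.

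\bibitem{COW16} V.~Chonev, J.~Ouaknine and J.~Worrell. On the Skolem problem for continuous linear dynamical systems. In \emph{ICALP}, 2016.

\bibitem{DL89} J.~Denef and L.~Lipshitz. Decision problems for differential equations. \emph{J. Symbolic Logic} 54 (1989), 941--950.

\bibitem{vdD86} L.~van den Dries. A generalization of the Tarski--Seidenberg theorem, and some nondefinability results. \emph{Bull. Amer. Math. Soc.} 15 (1986), 189--193.

\bibitem{GAC12} S.~Gao, J.~Avigad and E.~M. Clarke. Delta-decidability over the reals. In \emph{LICS}, 2012.

\bibitem{GBC08} D.~S. Gra\c{c}a, J.~Buescu and M.~L. Campagnolo. Boundedness of the domain of definition is undecidable for polynomial ODEs. \emph{Electron. Notes Theor. Comput. Sci.} 202 (2008), 49--57.

\bibitem{GCB08} D.~S. Gra\c{c}a, M.~L. Campagnolo and J.~Buescu. Computability with polynomial differential equations. \emph{Adv. in Appl. Math.} 40 (2008), 330--349.

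\bibitem{Hal81} G.-H. Halphen. Sur un syst\`eme d'\'equations diff\'erentielles. \emph{C. R. Acad. Sci. Paris} 92 (1881), 1101--1103.

\bibitem{KZ01} M.~Kontsevich and D.~Zagier. Periods. In \emph{Mathematics Unlimited: 2001 and Beyond}, Springer, 2001, 771--808.

\bibitem{Kor26} M.~Korda. Lyapunov stability of polynomial vector fields is undecidable. arXiv:2609.22058, 2026.

\bibitem{Mat93} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{PQ25} A.~Platzer and L.~Qian. Axiomatization of compact initial value problems: open properties. \emph{J. ACM}, 2025. arXiv:2410.13836.

\bibitem{PQapprox} A.~Platzer and L.~Qian. Approximate axiomatization for differentially-defined functions. arXiv:2506.08233, 2025.

\bibitem{PQrobust} A.~Platzer and L.~Qian. Differential equation inductive robustness axiomatization. arXiv:2606.18685, 2026.

\bibitem{PT20} A.~Platzer and Y.~K. Tan. Differential equation invariance axiomatization. \emph{J. ACM} 67 (2020), 6:1--6:66.

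\bibitem{Ric68} D.~Richardson. Some undecidable problems involving elementary functions of a real variable. \emph{J. Symbolic Logic} 33 (1968), 514--520.

\bibitem{SZ14} F.~Shmarov and P.~Zuliani. Probabilistic bounded reachability for hybrid systems with continuous nondeterministic and probabilistic parameters. arXiv:1406.1920, 2014.

\bibitem{Sie72} C.~L. Siegel. Zur Theorie der quadratischen Formen. \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1972), 21--46.

\bibitem{Tes12} G.~Teschl. \emph{Ordinary Differential Equations and Dynamical Systems}. American Mathematical Society, 2012.

\bibitem{Vau97} R.~C. Vaughan. \emph{The Hardy--Littlewood Method}. Second edition, Cambridge University Press, 1997.

\bibitem{WW27} E.~T. Whittaker and G.~N. Watson. \emph{A Course of Modern Analysis}. Fourth edition, Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
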